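\documentclass[11pt]{amsart}

\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\uY}{\underline{Y}}
\newcommand{\hK}{\widehat{\mathcal{K}}}
\newcommand{\cohot}{\widetilde{\pi}_s}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Tot}{Tot}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{The linear relations among nested higher Whitehead maps}
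\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the linear relations among nested higher Whitehead maps with distinct factors $\Sigma X_i\to Y_i$, in the polyhedral product over an arbitrary simplicial complex. When the $X_i$ are suspensions, the relations for every pattern of nesting are exactly those among explicit classes in the stable cohomotopy of a poset of partitions. For one higher Whitehead map nested in another, we find all relations with no hypothesis on the $X_i$. In particular, the identity of Grbi\'c, Simmons and Staniforth holds for arbitrary spaces unless its partition has exactly three blocks, one of them a singleton. In that case it fails, and a higher Hall--Witt identity takes its place.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The aim of this paper is to decide which linear combinations of nested higher Whitehead maps are null-homotopic in a polyhedral product.

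The oldest such relation is the Jacobi identity for Whitehead products, proved geometrically by Nakaoka and Toda~\cite{NT}. Hardie~\cite{Har} found an analogue for higher products of spherical classes. It was extended beyond spheres by Iriye and Kishimoto~\cite{IK} and by Golasi\'nski and de Melo~\cite{GM}.

Grbi\'c, Simmons and Staniforth~\cite{GSS} placed these identities in a larger family. Let $f_i\colon\Sigma X_i\to Y_i$ be maps for $i\in[m]=\{1,\dots,m\}$, and let $h_w$ denote the higher Whitehead map. For $P=\{i_1,\dots,i_p\}\subset[m]$ with complement $\{j_1,\dots,j_q\}$, put
\begin{equation}\label{eq:wP}
w_P=h_w\bigl(h_w(f_{j_1},\dots,f_{j_q}),f_{i_1},\dots,f_{i_p}\bigr)\circ\sigma_P,
\end{equation}
where $\sigma_P$ permutes coordinates so that the domain is $\Sigma^{m-2}X_1\wedge\dots\wedge X_m$. A partition $\Pi=\{P_1,\dots,P_k\}$ of $[m]$ with $k\geqslant3$ determines the \emph{identity complex} $\cK_\Pi$, whose minimal non-faces are the complements of the blocks. The main theorem of~\cite{GSS} says that if every $X_i$ is a suspension, then
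\begin{equation}\label{eq:GSS}
w_{P_1}+\dots+w_{P_k}=0\quad\text{in}\quad\bigl[\Sigma^{m-2}X_1\wedge\dots\wedge X_m,(\uY,\underline{*})^{\cK_\Pi}\bigr].
\end{equation}

Some relations among more deeply nested maps are also known. Kishimoto, Matsushita and Yoshise~\cite{KMY} obtain identities over fillable complexes, again for suspensions $X_i$, among products in which only the innermost bracket is of higher order. In the Davis--Januszkiewicz space $DJ_\cK=(\mathbb CP^\infty,*)^\cK$, Abramyan and Panov~\cite{AP} study when a nested product is defined and non-trivial, and Zhuravleva~\cite{Zhu} finds rational relations. Panov, Theriault and Vylegzhanin~\cite{PTV} describe the quasi-Lie algebra generated by the bottom cells of $DJ_\cK$ under binary Whitehead products.

Relation~\eqref{eq:GSS} concerns special complexes, special spaces and a single pattern of nesting. We give necessary and sufficient conditions for a relation to hold, over every simplicial complex.

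Our first main result, Theorem~\ref{thm:two}, lists all relations among the maps~\eqref{eq:wP}, and says for each of them exactly which $X_i$ have to be suspensions. For~\eqref{eq:GSS} the answer is that \emph{$X_l$ has to be a suspension only if $k=3$ and $\{l\}$ is a block of $\Pi$}, and that each of these remaining hypotheses is needed. For $k=3$ and $m\geqslant4$, Proposition~\ref{prop:HW} gives a twisted identity which holds for all spaces. For $m=3$ this role is played by the classical Hall--Witt identity; compare~\cite{GGW}.

Our second main result, Theorem~\ref{thm:all}, treats all patterns of nesting. Such a pattern is a rooted tree $T$ with leaf set $[m]$, whose $v$ nodes are the occurrences of $h_w$ in the nested map $w_T$. Let $\cN_\cK$ be the poset of partitions of $[m]$ into at least two blocks, not all of which are faces of $\cK$. If $w_T$ is defined over $\cK$, then $T$ determines an explicit map $\phi_T\colon|\cN_\cK|\to S^{v-2}$. We prove that
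\begin{equation}\label{eq:intro}
\sum_Ta_Tw_T=0\ \text{ for all suspensions }X_i\quad\Longleftrightarrow\quad\sum_Ta_T[\phi_T]=0\ \text{ in }\ \cohot^{\,v-2}(|\cN_\cK|),
\end{equation}
where $\cohot^{\,*}$ is reduced stable cohomotopy. The same condition describes the relations in $\pi_*(DJ_\cK)$. Stable cohomotopy cannot be replaced here by a weaker invariant: by Proposition~\ref{prop:real}, every finite family of maps from a finite complex to a sphere arises as a family $\phi_T$.

All maps in this paper use each factor $f_i$ once, and we do not classify relations with repeated factors. For three or more nodes and spaces which are not suspensions, we obtain only a reduction to one homotopy group of a finite complex, in Proposition~\ref{prop:universal}.

Several ideas in the proofs have earlier sources. Deriving an identity from disjoint balls in a sphere is the method of~\cite{NT}, also followed in~\cite{GSS}. We apply it after a reduction to spheres in the spirit of Fox's torus homotopy groups~\cite{GGW}, which makes general position available. The connection between loops on polyhedral products and diagonal arrangements is due to Dobrinskaya~\cite{Dob}. Products of spheres attached to iterated brackets are used in homology by Sinha~\cite{Sin} and by Dobrinskaya and Turchin~\cite{DT}. Our invariant $\kappa$ is modelled on geometric Hopf invariants~\cite{BS}. The form of~\eqref{eq:intro} is suggested by the appearance of partition posets in the Goodwillie derivatives of the identity~\cite{Joh,AM}; for the Goodwillie calculus of polyhedral products, see~\cite{BT}. The step from stable information to unstable relations is Lemma~\ref{lem:stable}.

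\section{The nested higher Whitehead map}

The spaces $A_j$, $X_i$ and $Y_i$ are pointed $CW$-complexes, not necessarily connected, and we work with compactly generated spaces. A simplicial complex $\cK$ on $[m]$ is assumed to contain every vertex. This is not required of its Alexander dual $\hK=\{\tau\subseteq[m]\mid[m]\setminus\tau\notin\cK\}$. For pairs $(Y_i,B_i)$, the \emph{polyhedral product} is
\[
(\uY,\underline B)^\cK=\Bigl\{y\in\prod_{i=1}^mY_i\Bigm|\{i\mid y_i\notin B_i\}\in\cK\Bigr\},
\]
and we shorten $(\uY,\underline *)^\cK$ to $\uY^\cK$.

Let $CA=I\wedge A$, where $I=[0,1]$ is based at $0$. For $n\geqslant2$, let $J(A_1,\dots,A_n)\subset\prod CA_j$ consist of the points with some coordinate in $A_j$. Collapsing the fat wedge of the cones, which is contractible, gives a natural homotopy equivalence
\begin{equation}\label{eq:join}
J(A_1,\dots,A_n)\longrightarrow S^{n-1}\wedge A_1\wedge\dots\wedge A_n,
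\end{equation}
where $S^{n-1}$ is the image of $\partial I^n$ in $I\wedge\dots\wedge I$.

\begin{definition}[\cite{GSS}]
The \emph{higher Whitehead map} of $g_j\colon\Sigma A_j\to Y_j$, $j=1,\dots,n$, is the map
\[
h_w(g_1,\dots,g_n)\colon S^{n-1}\wedge A_1\wedge\dots\wedge A_n\simeq J(A_1,\dots,A_n)\longrightarrow\uY^{\partial\Delta^{n-1}}
\]
obtained by restricting the product of the maps $CA_j\to\Sigma A_j\to Y_j$.
\end{definition}

It is natural in the $A_j$ and the $Y_j$. Since $\prod CA_j$ is contractible, there is a canonical equivalence
\begin{equation}\label{eq:normal}
S^1\wedge J(A_1,\dots,A_n)\simeq\Bigl(\prod CA_j\Bigr)\big/J(A_1,\dots,A_n)=\Sigma A_1\wedge\dots\wedge\Sigma A_n.
\end{equation}
For spheres, $J(A_1,\dots,A_n)$ is the boundary of a product of discs, and the new coordinate in~\eqref{eq:normal} is the outward normal.

By a \emph{tree on $[m]$} we mean a rooted tree whose leaves are labelled bijectively by $[m]$ and whose other vertices, called \emph{nodes}, have at least two children. The subtrees starting at the children of a node are the \emph{branches} at that node. A subset of $[m]$ \emph{spans} a node if it contains a leaf of every branch at that node. The subsets which span no node of $T$ form a simplicial complex $\cK_T$. It is the iterated substitution of boundaries of simplices from~\cite{AP}.

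\begin{definition}
Let $f_i\colon\Sigma X_i\to Y_i$ be maps. If $T$ is the single leaf $i$, put $w_T=f_i$. If the branches at the root of $T$ are $T_1,\dots,T_n$, put $w_T=h_w(w_{T_1},\dots,w_{T_n})$. For a tree on $[m]$ with $v$ nodes, this gives the \emph{nested higher Whitehead map}
\[
w_T=w_T(f_1,\dots,f_m)\colon S_T\wedge X_1\wedge\dots\wedge X_m\longrightarrow\uY^{\cK_T},
\]
where $S_T$ is a sphere of dimension $m-v$. We call $T$ \emph{admissible} for $\cK$ if $\cK_T\subseteq\cK$, and then regard $w_T$ as a map to $\uY^\cK$.
\end{definition}

To fix signs, we take an ordering of the nodes to be part of the data of $T$. Applying~\eqref{eq:normal} at every node gives an equivalence $S^v\wedge S_T\simeq S^m$, with the coordinates of $S^v$ indexed by the nodes. This orients $S_T$, and we identify it with $S^{m-v}$ accordingly. The recursion also involves a choice of suspension coordinate in each $S_{T_j}$. Our statements hold for every such choice, except where one is specified.

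A tree with two nodes is determined by the non-empty set $P$ of leaves attached to the root, whose complement $Q$ has at least two elements. We put the inner node first and write $w_P$ for the nested map. This is~\eqref{eq:wP}, with $\sigma_P$ permuting the factors $\Sigma X_i$. For spherical classes it gives the Koszul signs of~\cite{GSS}. The minimal non-faces of $\cK_T$ are $Q$ and the sets $P\cup\{j\}$ with $j\in Q$. Hence
\begin{equation}\label{eq:adm}
P\text{ is admissible}\quad\Longleftrightarrow\quad\text{every }\tau\in\hK\text{ satisfies }\tau\subseteq P\text{ or }\tau\subsetneq Q.
\end{equation}

\section{Universal examples}

Let $\xi=\sum a_Tw_T$ be a formal integer combination of admissible trees with $v$ nodes. It has a value $\xi(f)\in[\Sigma^{m-v}X_1\wedge\dots\wedge X_m,\uY^\cK]$ on every family $f=(f_1,\dots,f_m)$. If this group is not abelian, the terms are added in any fixed order.

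For a tuple $\bd=(d_1,\dots,d_m)$ of positive integers, write $|\bd|=\sum d_i$ and $Z_\bd=(S^{d_1},\dots,S^{d_m})^\cK$. Let $w_T^\bd$ and $\xi^\bd$ in $\pi_{|\bd|-v}(Z_\bd)$ be the values on the identity maps of the spheres $S^{d_i}$. We show that these elements control all other values.

For unpointed $CW$-complexes $\Gamma_1,\dots,\Gamma_m$ with product $\Gamma$, define
\[
\alpha\colon\uY^\cK\wedge\Gamma_+\longrightarrow(Y_1\wedge\Gamma_{1+},\dots,Y_m\wedge\Gamma_{m+})^\cK,\qquad(y,x)\longmapsto(y_i\wedge x_i)_i.
\]

\begin{lemma}\label{lem:assembly}
There is a homotopy $w_T(f_1\wedge\Gamma_{1+},\dots,f_m\wedge\Gamma_{m+})\simeq\alpha\circ(w_T(f_1,\dots,f_m)\wedge\Gamma_+)$.
\end{lemma}

\begin{proof}
The formula for $\alpha$ also defines a map
\[
J(X_1,\dots,X_m)\wedge\Gamma_+\longrightarrow J(X_1\wedge\Gamma_{1+},\dots,X_m\wedge\Gamma_{m+}).
\]
This map covers $\alpha$ and commutes strictly with the equivalences~\eqref{eq:join}, which proves the lemma for one node. In general, use the inductive hypothesis on the branches at the root, and move the resulting maps $\alpha$ outside $h_w$ by naturality. Then apply the case of one node, taking as $j$th parameter space the product of the $\Gamma_i$ over the leaves of the $j$th branch.
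\end{proof}

\begin{proposition}\label{prop:universal}
If $\xi^\bd=0$, then $\xi(f)=0$ whenever each $X_i$ is a $(d_i-1)$-fold suspension.
\end{proposition}

\begin{proof}
Write $X_i=S^{d_i-1}\wedge\Gamma_i$ and $n=|\bd|-v\geqslant1$. The collapse $q\colon\Sigma^n\Gamma_+\to\Sigma^n\Gamma_1\wedge\dots\wedge\Gamma_m$ is a suspension and has a right homotopy inverse. It therefore induces an injective homomorphism
\begin{equation}\label{eq:fox}
q^*\colon[\Sigma^{m-v}X_1\wedge\dots\wedge X_m,\uY^\cK]\longrightarrow\pi_n\Map(\Gamma,\uY^\cK),
\end{equation}
where the space of unpointed maps is based at the constant map. Define $\widehat f\colon Z_\bd\to\Map(\Gamma,\uY^\cK)$ by $\widehat f(y)(x)=(f_i(y_i\wedge x_i))_i$. Lemma~\ref{lem:assembly} and naturality for the maps $\Gamma_{i+}\to\Gamma_i$ give $\widehat f_*w_T^\bd=q^*w_T(f)$. Hence $q^*\xi(f)=\widehat f_*\xi^\bd=0$.
\end{proof}

We next represent $w_T^\bd$ by a sphere in Euclidean space. Put $V_i=\R^{d_i}$, $V_\tau=\bigoplus_{i\in\tau}V_i$ and $V=V_{[m]}$. Let $D_i=[-1,1]^{d_i}$ and $D_\tau=\prod_{i\in\tau}D_i$. Consider
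\[
U_\cK=\bigl\{x\in V\bigm|\{i\mid x_i=0\}\in\cK\bigr\}=V\setminus\bigcup_{\tau\in\hK}V_\tau,
\]
based at $b=(-1,\dots,-1)$. Let $c_i\colon V_i\to S^{d_i}$ collapse the complement of a small open ball around $0$. Any compact subset of $U_\cK$ is sent into $Z_\bd$ by $c=\prod c_i$ once the balls are small enough. This defines $c_*\colon\pi_*(U_\cK)\to\pi_*(Z_\bd)$.

Call a disc in $U_{\cK_T}$ a \emph{model} for $T$ if all $x_i$ are non-zero on its boundary and the restriction of $c$ to it represents $w^\bd_T$. The cube $D_i$ is a model for the leaf $i$. If $B_1,\dots,B_n$ are models for the branches at the root of $T$, then the sphere $\partial(B_1\times\dots\times B_n)$ lies in $U_{\cK_T}$, and by definition the restriction of $c$ to it represents $w_T^\bd$. Deleting a small open disc around its base point gives a model for $T$. In particular, every $w_T^\bd$ lies in the image of $c_*$.

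\begin{lemma}\label{lem:lift}
Suppose that every $d_i$ is $1$ or $2$, and let $Y_i$ be $\R P^\infty$ or $\mathbb CP^\infty$ respectively. Then the composite $\pi_*(U_\cK)\to\pi_*(Z_\bd)\to\pi_*(\uY^\cK)$ is injective.
\end{lemma}

\begin{proof}
The homotopy fibre of $\uY^\cK\to\prod Y_i$ is $(\underline{PY},\underline{\Omega Y})^\cK$, where $PY_i$ is the path space \cite[Lemma~2.3.1]{DS}. The homotopy groups of the fibre inject, because $\pi_*(\uY^\cK)\to\prod\pi_*(Y_i)$ is onto. The bottom cell of $Y_i$ lifts to a homotopy equivalence of pairs $(D_i,\partial D_i)\to(PY_i,\Omega Y_i)$. Finally, the inclusion $(\underline D,\underline{\partial D})^\cK\to U_\cK$ is a homotopy equivalence; see \cite[Section~4.7]{BP}, where the argument does not depend on the dimensions of the discs.
\end{proof}

\section{Relations}

\subsection{Relations among maps with two nodes}

\begin{theorem}\label{thm:two}
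Let $\cK$ be a simplicial complex on $[m]$, let $\cS\subseteq[m]$, and let $\xi=\sum a_Pw_P$ be an integer combination over the admissible sets $P$. Then $\xi(f)=0$ for all maps $f_i\colon\Sigma X_i\to Y_i$ such that $X_i$ is a suspension for $i\in\cS$ if and only if both of the following hold:
\begin{enumerate}
\item[(i)] the sum $\sum_{P\ni i}a_P$ has the same value for all vertices $i$ of $\hK$;
\item[(ii)] if $[m]=P\sqcup P'\sqcup\{l\}$ with $P,P'\in\hK$ and $a_P\ne0$, then $l\in\cS$.
\end{enumerate}
\end{theorem}

The proof is given in Section~\ref{sec:two}. We first apply the theorem to identity complexes.

\begin{corollary}\label{cor:GSS}
Let $\Pi=\{P_1,\dots,P_k\}$ be a partition of $[m]$ with $k\geqslant3$.
\begin{enumerate}
\item[(i)] If $k\geqslant4$, or if no block is a singleton, then~\eqref{eq:GSS} holds for all spaces $X_i$.
\item[(ii)] If $k=3$, then~\eqref{eq:GSS} holds provided that $X_l$ is a suspension for each singleton block $\{l\}$. It becomes false if any one of these hypotheses is omitted.
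\item[(iii)] Every linear relation among $w_{P_1},\dots,w_{P_k}$ which holds over $\cK_\Pi$ for all suspensions is a multiple of~\eqref{eq:GSS}.
\end{enumerate}
\end{corollary}

\begin{proof}
The Alexander dual of $\cK_\Pi$ is the disjoint union of the simplices on the blocks. Condition (i) of Theorem~\ref{thm:two} therefore says that the $a_{P_i}$ are equal. Two faces of the dual cover all but one vertex $l$ exactly when $k=3$, the two faces are blocks, and $\{l\}$ is the third block.
\end{proof}

\begin{example}
Hardie's identity is the case of the partition into singletons, so for $m\geqslant4$ it holds for all spaces. There is also an identity for two blocks. If $[m]=P\sqcup Q$ with $|P|,|Q|\geqslant2$, then
\[
w_P+w_Q=0
\]
for all spaces, over every complex for which both terms are defined. Indeed, \eqref{eq:adm} shows that neither $P$ nor $Q$ lies in $\hK$, so condition (ii) is vacuous.
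\end{example}

For three blocks, the suspension hypothesis can be exchanged for a twist. Let $\Gamma=X_1\times\dots\times X_m$. By~\eqref{eq:fox} we may regard the maps $w_P$ as elements of $\pi_{m-2}\Map(\Gamma,\uY^\cK)$. The loop $t\mapsto(x\mapsto f_l(t\wedge x_l))$ acts on this group, and we denote the action by $f_l\cdot{}$. Write $-f_l$ for $f_l$ with its suspension coordinate reversed.

\begin{proposition}\label{prop:HW}
Let $\Pi=\{P_1,P_2,P_3\}$ be a partition of $[m]$ with $m\geqslant4$, and choose $l_i\in P_{i+1}$, with indices modulo $3$. Then for all spaces $X_i$,
\[
\sum_{i=1}^3f_{l_i}\cdot w_{P_i}(f_1,\dots,-f_{l_i},\dots,f_m)=0
\]
over $\cK_\Pi$. If the inner map of the $i$th term has only two factors, its suspension coordinate is chosen so that, as a commutator of loops, it begins with $-f_{l_i}$.
\end{proposition}

This is also proved in Section~\ref{sec:two}.

\subsection{Relations among arbitrary nested maps}

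Let $v\geqslant2$. If $\partial\Delta^{m-1}\subseteq\cK$, then $U_\cK$ is $(|\bd|-2)$-connected, and every $w_T$ vanishes by Proposition~\ref{prop:universal}. We therefore assume that $\cK$ has a non-face other than $[m]$.

\begin{definition}
Let $\cN_\cK$ be the set of partitions of $[m]$ which have at least two blocks and at least one block that is not a face of $\cK$. Write $\pi\leqslant\pi'$ if $\pi$ refines $\pi'$. For an admissible tree $T$ and $\pi\in\cN_\cK$, let
\[
\phi_T(\pi)=\{u\mid u\text{ is a node of }T\text{ spanned by some block of }\pi\}.
\]
\end{definition}

The set $\phi_T(\pi)$ is non-empty because $\cK_T\subseteq\cK$. It does not contain every node: if it did, induction from the leaves would put all leaves below any given node in one block, and $\pi$ would have only one block. It also grows with $\pi$. The ordering of the nodes therefore makes $\phi_T$ an order-preserving map to the face poset of $\partial\Delta^{v-1}$. Its realisation $|\cN_\cK|\to S^{v-2}$ defines a class $[\phi_T]\in\cohot^{\,v-2}(|\cN_\cK|)$.

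\begin{theorem}\label{thm:all}
Let $\cK$ be a simplicial complex on $[m]$ with a non-face other than $[m]$, and let $\xi=\sum a_Tw_T$ be an integer combination over the admissible trees with $v\geqslant2$ nodes. The following are equivalent:
\begin{enumerate}
\item[(i)] $\xi(f)=0$ for all maps $f_i\colon\Sigma X_i\to Y_i$ such that every $X_i$ is a suspension;
\item[(ii)] $\xi^\bd=0$ for some $\bd$ with all $d_i\geqslant2$;
\item[(iii)] the value of $\xi$ on the bottom cells $S^2\to\mathbb CP^\infty$ is zero in $\pi_{2m-v}(DJ_\cK)$;
\item[(iv)] $\sum a_T[\phi_T]=0$ in $\cohot^{\,v-2}(|\cN_\cK|)$.
\end{enumerate}
\end{theorem}

The proof occupies Section~\ref{sec:all}. Corollary~\ref{cor:GSS}(ii) shows that the hypothesis on the $X_i$ cannot be dropped from (i).

\begin{example}
If $\cK$ consists of three points, then so does $\cN_\cK$. The three maps $\phi_T\colon\cN_\cK\to S^0$ are the indicator functions of the points. Their sum is constant, and this is the Jacobi identity. More generally, for $v=2$ each component of $\cN_\cK$ contains a partition $\{\{i\},[m]\setminus\{i\}\}$ with $i$ a vertex of $\hK$. The map $\phi_P$ sends this partition to the inner node exactly when $i\in P$. Thus (iv) becomes condition (i) of Theorem~\ref{thm:two}.
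\end{example}

For more nodes, the whole of stable cohomotopy is needed.

\begin{proposition}\label{prop:real}
Let $L$ be a non-empty finite simplicial complex, and let $g_1,\dots,g_r\colon|L|\to S^{v-2}$ be maps, where $v\geqslant2$. There are a complex $\cK$ and admissible trees $T_1,\dots,T_r$ with $v$ nodes such that $\sum a_sw_{T_s}=0$ in $\pi_*(DJ_\cK)$ if and only if $\sum a_s[g_s]=0$ in $\cohot^{\,v-2}(|L|)$.
\end{proposition}

\begin{proof}
After subdividing $L$, we may take the $g_s$ to be simplicial maps to the boundary of the simplex on $[v]$. Let $[m]$ consist of the vertices of $L$ and new elements $o_0,\dots,o_v$, and define $\cK$ by $\hK=L$. Every non-face of $\cK$ contains all the $o_j$. Let $T_s$ have nodes $1,\dots,v$. The children of node $j$ are the leaves in $g_s^{-1}(j)\cup\{o_j\}$, together with node $j-1$ if $j>1$, or the leaf $o_0$ if $j=1$. For $\tau\in L$, the non-face $[m]\setminus\tau$ spans exactly the nodes in $[v]\setminus g_s(\tau)$. This set is non-empty, so $T_s$ is admissible.

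For a non-empty $\tau\in L$, let $\pi_\tau$ be the partition into $[m]\setminus\tau$ and singletons. Each $\pi\in\cN_\cK$ has a unique non-face block $[m]\setminus\tau$, and $\pi\mapsto\pi_\tau\leqslant\pi$ is an order-preserving retraction. Hence $|\cN_\cK|$ deformation retracts onto the barycentric subdivision of $L$. There $\phi_{T_s}$ is $g_s$ followed by the homeomorphism of $S^{v-2}$ which takes each face to its complement. Now apply Theorem~\ref{thm:all}.
\end{proof}

\begin{example}
The pinch map $S^1\cup_Ne^2\to S^2$ gives a nested map with four nodes of any prescribed order $N$. The Hopf map $S^3\to S^2$ gives one of order two for which $\phi_T$ is zero in reduced cohomology. For three nodes, take the two projections and the multiplication $S^1\times S^1\to S^1$. Then $w_{T_1}+w_{T_2}-w_{T_3}$ has order two, since the Hopf construction on the multiplication is $\eta$. The corresponding combination in $H^1(|\cN_\cK|)$ is zero. Thus ordinary cohomology decides all relations only for $v=2$.
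\end{example}

\section{Proof of the first main theorem}\label{sec:two}

We prove Theorem~\ref{thm:two} and Proposition~\ref{prop:HW}. By Proposition~\ref{prop:universal} it is enough to study the classes $w_P^\bd$. We represent each of them by the boundary of a thin ball around a hemisphere in the unit sphere of $V$. Relations arise when hemispheres can be made disjoint, and the exceptional case comes from two hemispheres which meet transversally in a point.

\subsection{Balls around hemispheres}

Let $\bS$ be the unit sphere of $V$, onto which we project $V\setminus0$ radially. Put $\cA=\bS\setminus U_\cK=\bigcup_{\tau\in\hK}\bS\cap V_\tau$. For $y\in V\setminus V_\tau$, consider the hemisphere
\[
H(\tau,y)=\bS\cap(V_\tau+\R_{\geqslant0}\,y).
\]

\begin{lemma}\label{lem:ball}
For each admissible $P$ there is an arbitrarily small closed ball neighbourhood $F_P$ of $H(P,b)$ in $\bS$ such that $w_P^\bd=\pm c_*[\partial F_P]$, with a sign independent of $P$. The set $F_P\cap\cA$ is the union of the spheres $\bS\cap V_\tau$ with $\tau\in\hK$ and $\tau\subseteq P$.
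\end{lemma}

\begin{proof}
Let $Q=[m]\setminus P$. A model for the inner map is $B=\partial D_Q\setminus O$, where $O$ is a small open piecewise linear disc around $b_Q$. So $w^\bd_P$ is represented by $\partial(B\times D_P)$. In the sphere $\partial(D_Q\times D_P)$, this bounds the ball $B\times D_P$ and also the complementary ball
\[
D_Q\times\partial D_P\ \cup\ \overline O\times D_P.
\]
Multiply the $V_Q$ coordinate by a small $\epsilon>0$, which preserves $U_\cK$, and let $F_P$ be the radial projection of the complementary ball. It is a neighbourhood of $H(P,b)$, and shrinks to it with $\epsilon$ and $O$.

At a general point of $B\times\partial D_P$, let $\nu_Q$ and $\nu_P$ be the outward normals of $D_Q$ and $D_P$. Up to a sign depending only on $\bd$, our convention orients the sphere by the normal frame $(\nu_Q,\nu_P)$ in $V$. Its orientation as $\partial F_P$ is given by $(\nu_Q+\nu_P,\nu_Q-\nu_P)$. This proves the claim about signs. Finally, $H(P,b)$ misses $V_\tau$ for $\tau\subsetneq Q$, since all $b_i$ are non-zero. The last statement follows from~\eqref{eq:adm}.
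\end{proof}

\begin{lemma}\label{lem:add}
Let $E_1,\dots,E_k$ be disjoint locally flat closed $N$-balls in $S^N$, where $N\geqslant3$, and let $C$ be the complement of their interiors. Then $C$ is simply connected and $\sum[\partial E_j]=0$ in $\pi_{N-1}(C)$.
\end{lemma}

\begin{proof}
By van Kampen's theorem and Alexander duality, $C$ is $(N-2)$-connected. The sum is zero in homology, because it is the boundary of $C$ up to sign. Apply the Hurewicz theorem.
\end{proof}

\subsection{Sufficiency of the conditions}

Assume (i) and (ii) of Theorem~\ref{thm:two}. Put $d_i=2$ for $i\in\cS$ and $d_i=1$ otherwise. We must show that $\xi^\bd=0$. Only sets $P$ with $a_P\ne0$ are considered below. Call two vertices of $\hK$ equivalent if they belong to the same sets $P$, and let $A_1,\dots,A_k$ be the equivalence classes. By~\eqref{eq:adm}, each non-empty face of $\hK$ lies in one class.

If $k\leqslant1$, then each $F_P$ contains all of $\cA$ or none of it. So $\partial F_P$ bounds a ball in $U_\cK$, and every term of $\xi^\bd$ vanishes.

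Let $k\geqslant2$, and let $\tau,\tau'$ be non-empty faces of $\hK$ in different classes. We claim that
\begin{equation}\label{eq:codim}
\dim V/(V_\tau\oplus V_{\tau'})\geqslant2.
\end{equation}
After exchanging the two faces if necessary, $\tau\subseteq P$ and $\tau'\subsetneq[m]\setminus P$ for some $P$. So the dimension is positive. It equals one only if $\tau=P$ and $[m]=P\sqcup\tau'\sqcup\{l\}$ with $l\notin\cS$, which (ii) excludes. This proves~\eqref{eq:codim}. It follows that $|\bd|\geqslant4$ and that every $V_\tau$ with $\tau\in\hK$ has codimension at least three. In particular, $U_\cK$ is simply connected.

Choose $y_1,\dots,y_k\in\bS$ close to the ray through $b$ so that $y_j$ and $y_{j'}$ are linearly independent modulo $V_\tau\oplus V_{\tau'}$, for all $j\ne j'$ and all non-empty faces $\tau\subseteq A_j$ and $\tau'\subseteq A_{j'}$ of $\hK$. By~\eqref{eq:codim}, these are finitely many open and dense conditions. Put
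\[
C_j=\bigcup\bigl\{H(\tau,y_j)\bigm|\tau\in\hK,\ \emptyset\ne\tau\subseteq A_j\bigr\}.
\]
These compact sets are pairwise disjoint and cover $\cA$. If the $y_j$ are close enough to the ray, then $C_j$ lies in the interior of $F_P$ whenever $A_j\subseteq P$.

Under stereographic projection from $-y_j$, the set $C_j$ is compact and star-shaped about the origin. Its radial function is upper semicontinuous, and hence a strictly decreasing limit of positive smooth functions. So $C_j$ has arbitrarily small neighbourhoods $E_j$ which are smooth closed balls. Choose them disjoint, with $E_j$ in the interior of $F_P$ whenever $A_j\subseteq P$.

Apply Lemma~\ref{lem:add} first to all the $E_j$, and then to the $E_j$ with $A_j\subseteq P$ together with the closure of $\bS\setminus F_P$. Both complements lie in $U_\cK$, so in $\pi_{|\bd|-2}(U_\cK)$ we have
\[
\sum_{j=1}^k[\partial E_j]=0,\qquad[\partial F_P]=\sum_{A_j\subseteq P}[\partial E_j].
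\]
By (i), the coefficient of $[\partial E_j]$ in $\sum a_P[\partial F_P]$ is independent of $j$. Hence this sum is zero, and $\xi^\bd=0$.

\subsection{Necessity of the conditions}

Assume that $\xi$ vanishes on all the families in the theorem. If $\hK$ has no vertices there is nothing to prove. Otherwise $U_\cK\simeq\bS\setminus\cA$. By Lemmas~\ref{lem:lift} and~\ref{lem:ball},
\begin{equation}\label{eq:zero}
\sum a_P[\partial F_P]=0\quad\text{in }\pi_{|\bd|-2}(\bS\setminus\cA)
\end{equation}
whenever $\bd\in\{1,2\}^m$ and $d_i=2$ for $i\in\cS$.

First take all $d_i=2$. For vertices $i,j$ of $\hK$, a path in $\bS$ from $V_i$ to $V_j$ has its ends in $\cA$. Its intersection number with the cycle~\eqref{eq:zero} is $\pm(\sum_{P\ni i}a_P-\sum_{P\ni j}a_P)$. This proves (i).

Suppose that (ii) fails for $[m]=P\sqcup P'\sqcup\{l\}$. By~\eqref{eq:adm}, the only sets which can be admissible are $P$, $P'$ and $\{l\}$. By (i), $a_{P'}=a_P\ne0$. Take $d_l=1$ and $d_i=2$ for $i\ne l$, and pass to the larger, simply connected space $U'=\bS\setminus(V_P\cup V_{P'})$. If $\{l\}$ is admissible, then $F_{\{l\}}\subset U'$. To contradict~\eqref{eq:zero}, it is therefore enough to show that $[\partial F_P]+[\partial F_{P'}]$ has infinite order in $U'$.

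Writing ${}^+$ for one-point compactification, define
\[
g\colon U'\longrightarrow V_{P'}^+\vee V_P^+,\qquad g(x)=\begin{cases}x_{P'}/x_l\in V_{P'}&\text{if }x_l<0,\\ \infty&\text{if }x_l=0,\\ x_P/x_l\in V_P&\text{if }x_l>0.\end{cases}
\]
This is continuous, since $x_P$ and $x_{P'}$ are both non-zero at points of $U'$ with $x_l=0$. In the construction of each of the two spheres, slide the disc $O$ within the half-space $x_l<0$ until it is centred at $-e_l$, where $e_l$ is the basis vector of $V_l$. This is a homotopy in $U'$. The spheres become
\[
\partial(B\times D_P),\quad B\subset\partial(D_{P'}\times D_l),\qquad\text{and}\qquad\partial(B'\times D_{P'}),\quad B'\subset\partial(D_P\times D_l).
\]
On the first, $g$ misses the origins of both $V_{P'}$ and $V_P$, so it is null-homotopic. On the second, the two origins are regular values, with preimages $\partial B'\times\{0\}$ and $\{e_l\}\times\partial D_{P'}$. These spheres have linking number $\pm1$. The linking number of the two preimages is an integer-valued homomorphism on $\pi_{|\bd|-2}(V_{P'}^+\vee V_P^+)$, the Hilton--Hopf invariant of the Whitehead product~\cite{BS}. So the sum has infinite order. This completes the proof of Theorem~\ref{thm:two}.\qed

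\subsection{Proof of Proposition~\ref{prop:HW}}

Applying the map $\widehat f$ from the proof of Proposition~\ref{prop:universal}, we may assume that all $d_i=1$ and that the $f_i$ are identity maps. Let $R_i$ be the reflection of $V=\R^m$ in the coordinate $l_i$. Then $w_{P_i}(f_1,\dots,-f_{l_i},\dots,f_m)$ is represented, up to a sign independent of $i$, by the boundary of the ball $E_i=R_iF_{P_i}$ around $H_i=H(P_i,R_ib)$.

The projections of $R_ib$ and $R_{i+1}b$ to $V_{P_{i+2}}$ have opposite signs in the coordinate $l_{i+1}$. Hence $H_i\cap H_{i+1}=\emptyset$, and we may take the three balls to be disjoint. They cover $\cA$. Since $m\geqslant4$, Lemma~\ref{lem:add} shows that their boundaries sum to zero in $U_{\cK_\Pi}$ when joined to $b$ by any paths outside their interiors.

The segment from $b$ to $R_ib$ misses $H_j$ for $j\ne i$, because the coordinate $l_j$ is negative on the segment and non-negative on $H_j$. It meets $H_i$ only at its end. Follow it until it reaches $\partial E_i$, in the part which comes from $\partial O\times D_{P_i}$. Then continue in that part to the base point of $\partial E_i$, staying in the open orthant of $R_ib$. This is possible because $\partial O$ is connected if the inner map has at least three factors, and by our choice of suspension coordinate if it has two. The map $c$ takes this path to the loop $f_{l_i}$, and the identity follows.\qed

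\section{Proof of the second main theorem}\label{sec:all}

We prove Theorem~\ref{thm:all} in three steps. A non-zero combination of nested maps stays non-zero when the dimensions $d_i$ are increased. For large $d_i$ it is detected by an invariant $\kappa$ with values in stable cohomotopy. Finally, $\kappa(w_T^\bd)$ is computed in terms of $\phi_T$.

Throughout this section all $d_i\geqslant2$. We write $Z=Z_\bd$, $n=|\bd|-v$ and $\delta=|\bd|-m$. Note that $Z$ is simply connected. Let $\varepsilon_i\colon Z\to Z$ replace the $i$th coordinate by the base point. These maps are commuting idempotents. A homotopy or homology class is called \emph{Brunnian} if every $\varepsilon_i$ sends it to zero. By naturality in $X_i$, each $w_T^\bd$ is Brunnian.

Let $\cC\subset\R^m$ be the open set of vectors $t$ which are not constant on any non-face of $\cK$. For a loop $\gamma=(\gamma_1,\dots,\gamma_m)\colon\R\cup\{\infty\}\to Z$, the point
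\[
\gamma_1(t_1)\wedge\dots\wedge\gamma_m(t_m)\in S^{d_1}\wedge\dots\wedge S^{d_m}=S^{|\bd|}
\]
is the base point whenever $t\notin\cC$. So $\gamma$ determines a map $\cC^+\to S^{|\bd|}$, and we obtain a map to a function spectrum,
\[
\kappa\colon\Sigma^\infty\Omega Z\longrightarrow F(\cC^+,\Sigma^\infty S^{|\bd|}).
\]
We also write $\kappa$ for the composite $\pi_n(Z)=\pi_{n-1}(\Omega Z)\to\pi^s_{n-1}(\Omega Z)\to\cohot^{\,v+1}(\cC^+)$.

\begin{lemma}\label{lem:EM}
\textup{(i)} Brunnian classes in $\widetilde H_j(\Omega Z;\mathbb Z)$ are zero for $j<\delta$.

\textup{(ii)} If all $d_i\geqslant m$, then $\kappa$ is injective on the Brunnian classes in $\pi^s_{n-1}(\Omega Z)$.
\end{lemma}

\begin{lemma}\label{lem:stable}
Suppose that $\xi^\bd\ne0$. Then the image of $\xi^\bd$ in $\pi^s_{n-1}(\Omega Z)$ is non-zero. Moreover, $\xi^{\bd'}\ne0$ if $\bd'$ is obtained from $\bd$ by adding one to a single entry.
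\end{lemma}

\begin{lemma}\label{lem:compute}
There is an injective homomorphism $\cohot^{\,v-2}(|\cN_\cK|)\to\cohot^{\,v+1}(\cC^+)$ which sends $[\phi_T]$ to $\kappa(w_T^\bd)$ for every admissible tree $T$ with $v$ nodes.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Let $\mathbf 2=(2,\dots,2)$. Statement (i) contains (ii) and (iii) as special cases. Each of these implies $\xi^{\mathbf 2}=0$: for (ii) use Lemma~\ref{lem:stable} repeatedly, and for (iii) use Lemma~\ref{lem:lift} and the fact that $\xi^{\mathbf 2}$ lies in the image of $c_*$. By Proposition~\ref{prop:universal}, $\xi^{\mathbf 2}=0$ implies (i).

So (i)--(iii) are all equivalent to the vanishing of $\xi^\bd$ for $\bd=(m,\dots,m)$. By Lemmas~\ref{lem:stable} and~\ref{lem:EM}(ii), this is equivalent to $\kappa(\xi^\bd)=0$. By Lemma~\ref{lem:compute}, that is equivalent to (iv).
\end{proof}

\subsection{Proof of Lemma~\ref{lem:EM}}

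Let $S^1_\bullet=\Delta^1/\partial\Delta^1$ be the simplicial circle, with set of $p$-simplices $\{*,1,\dots,p\}$. Then $\Omega Z$ is the totalisation of the cosimplicial space $Z^p=\Map_*(S^1_p,Z)$. For $p\geqslant1$, the $p$th layer of the homotopy totalisation tower of $\Sigma^\infty Z^\bullet$ is $\Sigma^{-p}\Sigma^\infty Z^{\wedge p}$. It is $(p-1)$-connected, so homology commutes with the limit of the tower. Since $Z$ is simply connected, the Eilenberg--Moore theorem in its cosimplicial form~\cite{Rec,Bou} says that
\[
\Sigma^\infty\Omega Z\longrightarrow\Tot\Sigma^\infty Z^\bullet
\]
is an integral homology isomorphism. It is therefore an equivalence.

The projections of $Z$ to the polyhedral products over the full subcomplexes of $\cK$ form a cube, which is split by the inclusions. After applying a functor to spectra, the total fibre of this cube is a summand whose homotopy and homology groups consist of the Brunnian classes. Passing to this summand commutes with totalisation.

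The homology of the $p$th layer is free, with a basis of sequences $(\sigma_1,\dots,\sigma_p)$ of non-empty faces of $\cK$. Such a sequence has degree
\begin{equation}\label{eq:degree}
\sum_{j=1}^p\Bigl(-1+\sum_{i\in\sigma_j}d_i\Bigr)\ \geqslant\ \sum_{j=1}^p\sum_{i\in\sigma_j}(d_i-1).
\end{equation}
The map $\varepsilon_i$ kills the sequences in which $i$ occurs and fixes the others. So the Brunnian summand has a basis of the sequences which cover $[m]$. By~\eqref{eq:degree} these have degree at least $\delta$, which proves (i).

The space $\cC^+$ is the realisation of the quotient $\cC_\bullet$ of $(S^1_\bullet)^{\wedge m}$ by the simplices which are constant on some non-face. Apart from the base point, a $p$-simplex is a function $g\colon[m]\to[p]$ whose fibres are faces of $\cK$. It is non-degenerate exactly when $g$ is onto. The map $\kappa$ is the totalisation of the cosimplicial map $\Sigma^\infty Z^p\to F(\cC_p,\Sigma^\infty S^{|\bd|})$ whose component at $g$ is
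\[
(y^1,\dots,y^p)\longmapsto y_1^{g(1)}\wedge\dots\wedge y_m^{g(m)}.
\]
The $p$th layer of the target is a wedge of spheres $S^{|\bd|-p}$ indexed by the surjective $g$. In homology, $\kappa$ sends the sequence $(g^{-1}(1),\dots,g^{-1}(p))$ to a generator for the sphere indexed by $g$. It kills all other sequences.

Thus on the Brunnian summand of each layer, $\kappa$ is onto in homology, and its kernel is spanned by the covering sequences in which some vertex is repeated. By~\eqref{eq:degree}, these have degree at least $\delta+\min d_i-1\geqslant|\bd|-1$. So the fibre of $\kappa$ on the Brunnian summand of each layer is $(|\bd|-2)$-connected. The connectivity of these fibres tends to infinity with $p$, so the same bound holds after totalisation. As $n-1\leqslant|\bd|-2$, this proves (ii).\qed

\subsection{Proof of Lemma~\ref{lem:stable}}

We may assume that the entry to be increased is $d_1$. Put $X_1=S^{d_1-1}$. Let $Z'\subset Z$ be the subspace on which the first coordinate is the base point, and let $Z''\subset Z'$ be the polyhedral product over the link of the vertex $1$. Then $Z=Z'\cup(\Sigma X_1\times Z'')$. The homotopy fibre of the projection $Z\to Z'$ is $PZ'\cup(\Sigma X_1\times G)$, where $G\subset PZ'$ consists of the based paths ending in $Z''$. Collapsing $PZ'$ identifies this fibre with
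\[
R=\Sigma X_1\wedge G_+,
\]
naturally in $X_1$ and compatibly with $\varepsilon_2,\dots,\varepsilon_m$. The projection has a section, so $\Omega Z\simeq\Omega R\times\Omega Z'$. Being Brunnian, $\xi^\bd$ comes from a unique class $\zeta\in\pi_n(R)$, and $\zeta\ne0$. We show that $\zeta$ is stably non-zero.

Since $d_1\geqslant2$, there is a pinch map $X_1\to X_1\vee X_1$. On the domain of $w_T$ it induces the sum of the two inclusions. By naturality in $X_1$, and since the homotopy groups of the fibre inject, the induced comultiplication $R\to R\vee R$ sends $\zeta$ to the sum of its two inclusions. Consequently
\[
(g+g')\circ\zeta=g\circ\zeta+g'\circ\zeta\qquad\text{for all }g,g'\in[R,R].
\]
Put $\theta=(1-\varepsilon_2)\circ\dots\circ(1-\varepsilon_m)\in[R,R]$. Then $\theta\circ\zeta=\zeta$. So $\zeta$ has non-zero image in $\pi_n(R_\theta)$, where $R_\theta$ is the mapping telescope of $\theta$.

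The space $R_\theta$ is simply connected, and its reduced homology is the common kernel of $\varepsilon_2,\dots,\varepsilon_m$ on $\widetilde H_*(R)$. The composite
\[
\widetilde H_{j+1}(R)\cong\widetilde H_j(X_1\wedge G_+)\longrightarrow\widetilde H_j(\Omega R)\longrightarrow\widetilde H_j(\Omega Z)
\]
is injective and commutes with $\varepsilon_2,\dots,\varepsilon_m$, and its image is killed by $\varepsilon_1$. By Lemma~\ref{lem:EM}(i), $R_\theta$ is therefore $\delta$-connected. Since all $d_i\geqslant2$, we have $\delta\geqslant m$, and so
\[
n=\delta+m-v\leqslant2\delta.
\]
By the Freudenthal theorem, $\pi_n(R_\theta)\to\pi_n^s(R_\theta)$ is an isomorphism. Hence $\zeta$ is non-zero in $\pi^s_n(R)$.

The class $\zeta$ factors through the suspension of its adjoint, so the adjoint is stably non-zero in $\Omega R$. As $\Omega R$ is a retract of $\Omega Z$, the first assertion follows.

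For the second, apply Lemma~\ref{lem:assembly} with $\Gamma_1=S^1$ and the other $\Gamma_i$ points, followed by the collapse $S^1_+\to S^1$. This gives a map $Z\wedge S^1_+\to Z_{\bd'}$ over $Z'$. Its composite with $\xi^\bd\wedge S^1_+$ is $\pm\xi^{\bd'}\circ q$, where $q\colon S^n\wedge S^1_+\to S^{n+1}$ is the collapse. On homotopy fibres it induces the collapse $R\wedge S^1_+\to R\wedge S^1$. Since $q$ has a right homotopy inverse, $\xi^{\bd'}$ is the image of $\pm\zeta\wedge S^1\in\pi_{n+1}(R\wedge S^1)$. This class is non-zero, and $\pi_*(R\wedge S^1)$ injects into $\pi_*(Z_{\bd'})$.\qed

\subsection{Proof of Lemma~\ref{lem:compute}}

In this subsection, $\pm$ denotes a sign which depends only on $\bd$ and $v$. Write $V_i=\R e_i\oplus E_i$, so that $V=\R^m\oplus E$, and let $z_i$ be the coordinate in $E_i$. For $L\subseteq[m]$ put $e_L=\sum_{i\in L}e_i$ and $E_L=\bigoplus_{i\in L}E_i$. Let $W\subset\R^m$ consist of the vectors with coordinate sum zero. For a node $u$ of $T$, let $W_u\subset W$ consist of the vectors which are supported on the leaves below $u$ and are constant on each branch at $u$. Then $W=\bigoplus_uW_u$ is an orthogonal sum, and we write $s=\sum s_u$ accordingly. We will choose radii $r_u>0$ satisfying
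\begin{equation}\label{eq:radii}
r_u\geqslant2v\sqrt m\,r_{u'}\quad\text{whenever $u'$ lies strictly below $u$},
\end{equation}
and consider the product of spheres
\[
M_T=\{s\in W\mid|s_u|=r_u\text{ for every node }u\}.
\]
We compare both $\kappa(w_T^\bd)$ and $[\phi_T]$ with the Pontryagin--Thom class of $M_T$.

\medskip
\noindent\emph{Step 1: a cylindrical model for $w_T$.}
We construct, by induction on a tree $T$ with leaf set $L$, the radii and a disc $B_T\subset\bigoplus_uW_u\oplus E_L$ with the following properties.
\begin{enumerate}
\item[(a)] The cylinder $\R e_L\times B_T$ lies in $U_{\cK_T}$, and all $z_i$ are non-zero on $\partial B_T$.
\item[(b)] For large $N$, the disc $[-N,N]e_L\times B_T$ is a model for $T$.
\item[(c)] Near the subspace $z=0$, the disc $B_T$ coincides with $M_T\times E_L$.
\end{enumerate}
For a leaf $i$, take the unit ball of $E_i$. Otherwise let $u$ be the root, with branches $T_j$ on leaf sets $L_j$. By (b), $w_T^\bd$ is represented by $\partial(C\times\prod B_{T_j})$, where $C$ is a large cube in $\bigoplus_j\R e_{L_j}=\R e_L\oplus W_u$.

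Choose $r_u$ so that~\eqref{eq:radii} holds and $C\subset\R e_L\times D_u$, where $D_u\subset W_u$ is the ball of radius $r_u$. Expand $C$ radially to $[-N,N]e_L\times D_u$ for large $N$. The sphere stays in $U_{\cK_T}$, since outside $C$ there is always a branch on which all $x_i$ are non-zero. On the two ends of the cylinder all $x_i$ are non-zero, so $c$ is constant there. Let $B_T$ be the sphere $\partial(D_u\times\prod B_{T_j})$ with a small open disc removed, on whose closure all $z_i$ are non-zero. Properties (a)--(c) follow.

Now let $L=[m]$. Round the corners at each stage; they lie away from $z=0$. Then $B_T$ has codimension $v$ in $W\oplus E$, and is framed by the outward normals introduced at the nodes. Near $z=0$, the normal belonging to $u$ is the radial direction in $W_u$. By our sign convention, this ordered frame gives the orientation of the domain of $\pm w_T^\bd$.

\medskip
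\noindent\emph{Step 2: the value of $\kappa$.}
By (a) and (c), $M_T\subset\cC$. Write $t=(\bar t,t')\in\R e_{[m]}\oplus W$. Let $[M_T]\in\cohot^{\,v+1}(\cC^+)$ be the Pontryagin--Thom class of $M_T$, framed by the equations $\bar t=0$ and $|t_u|=r_u$. By (b), the class $\pm\kappa(w_T^\bd)$ is represented by
\[
(B_T/\partial B_T)\wedge\cC^+\longrightarrow S^{|\bd|},\qquad(s,z,t)\longmapsto\bigwedge_{i=1}^mc_i(t_i+s_i,z_i).
\]
A framed tubular neighbourhood of the interior of $B_T$ is an open ball in $W\oplus E$. So by (c), the $v$-fold suspension of this map is the Pontryagin--Thom map of the compact submanifold of $W\times E\times\cC$ framed by the equations
\[
|s_u|=r_u\ \text{ for all }u,\qquad z=0,\qquad\bar t=0,\qquad t'+s=0.
\]
Replace $s_u$ in the first equations by $(1-\lambda)s_u-\lambda t_u$, for $0\leqslant\lambda\leqslant1$. The solution set is unchanged and the equations remain regular. Then replace the last equation by $\lambda t'+s=0$, and let $\lambda$ decrease from $1$ to $0$. This is a framed isotopy which ends at $\{0\}\times\{0\}\times M_T$. Therefore
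\begin{equation}\label{eq:kappa}
\kappa(w_T^\bd)=\pm[M_T].
\end{equation}

\medskip
\noindent\emph{Step 3: passage to the arrangement.}
Let $\bS_W$ be the unit sphere of $W$ and put $\cA_W=\bS_W\setminus\cC$. If $W_\pi\subset W$ denotes the vectors which are constant on the blocks of $\pi$, then $\cA_W=\bigcup_{\pi\in\cN_\cK}\bS_W\cap W_\pi$. The coordinates $(\bar t,|t'|,t'/|t'|)$ identify $\cC^+$ with $\Sigma^2(\bS_W/\cA_W)$. The set $\cA_W$ is a non-empty proper subset of the sphere, so its inclusion is null-homotopic. Hence the coboundary
\[
\partial\colon\cohot^{\,v-2}(\cA_W)\longrightarrow\cohot^{\,v-1}(\bS_W/\cA_W)\cong\cohot^{\,v+1}(\cC^+)
\]
is injective.

Let $\Lambda\subset\R^v$ consist of the vectors with coordinate sum zero, and define $\rho\colon\bS_W\to\Lambda$ by
\[
\rho(s)_u=\frac1v-x_u(s),\qquad x_u(s)=\frac{|s_u|/r_u}{\sum_{u'}|s_{u'}|/r_{u'}}.
\]
The equations of $M_T$ can be rewritten as $\bar t=0$, $\sum|t_u|/r_u=v$ and $\rho(t'/|t'|)=0$. The radial coordinate $\sum|t_u|/r_u$ can be deformed linearly to $|t'|$. So $\pm[M_T]$ is the double suspension of the class of the map of pairs $\rho\colon(\bS_W,\cA_W)\to(\Lambda,\Lambda\setminus0)$. By naturality of the coboundary,
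\begin{equation}\label{eq:cob}
[M_T]=\pm\partial\,[\rho|_{\cA_W}],\qquad\text{where }\rho|_{\cA_W}\colon\cA_W\to\Lambda\setminus0\simeq S^{v-2}.
\end{equation}

\medskip
\noindent\emph{Step 4: passage to the poset.}
For a non-empty proper set $J$ of nodes, let $\Lambda_J\subset\Lambda\setminus0$ be the convex set on which the coordinates in $J$ are positive. We claim that
\begin{equation}\label{eq:cone}
\rho(\bS_W\cap W_\pi)\subset\Lambda_{\phi_T(\pi)}\qquad\text{for }\pi\in\cN_\cK.
\end{equation}
Suppose that $s$ is constant on a set which spans $u$, and let $\beta$ be the sum of the $|s_{u'}|$ over the nodes $u'$ strictly below $u$. The components belonging to all other nodes $u'\ne u$ are constant on the leaves below $u$. So the values of $s_u$ on these leaves differ by at most $2\beta$. They sum to zero, and therefore $|s_u|\leqslant2\sqrt m\,\beta$. By~\eqref{eq:radii} we get $x_u(s)\leqslant(1-x_u(s))/v$, and hence $x_u(s)<1/v$. This proves~\eqref{eq:cone}.

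The hyperplanes $s_i=s_j$ triangulate $\bS_W$, with each $\bS_W\cap W_\pi$ as a subcomplex. Send each vertex of the barycentric subdivision of $\cA_W$ to the partition of $[m]$ into its level sets. This gives a simplicial map $p\colon\cA_W\to|\cN_\cK|$, independent of $T$. Translate the barycentre of $\Delta^{v-1}$ to the origin, so that $\phi_T$ takes values in $\Lambda\setminus0$. Consider a simplex of the subdivision, and let $\pi$ be the finest partition attached to its vertices. The simplex lies in $W_\pi$, and both $\rho$ and $\phi_T\circ p$ send it into $\Lambda_{\phi_T(\pi)}$. So the linear homotopy between these maps avoids $0$. Together with~\eqref{eq:kappa} and~\eqref{eq:cob}, this gives
\[
\kappa(w_T^\bd)=\pm\partial\,p^*[\phi_T].
\]

It remains to see that $p^*$ is injective. We construct a right homotopy inverse of $p$ by the method of Ziegler and \v Zivaljevi\'c~\cite{ZZ}. Choose a linear functional on $W$ which is non-zero on each $W_\pi$ with $\pi\in\cN_\cK$, and a point of each $W_\pi$ at which it equals $1$. Extending linearly and projecting radially gives a map $\iota\colon|\cN_\cK|\to\cA_W$. On a simplex with least element $\pi$, both $p\circ\iota$ and the identity take values in the cone $|\{\pi'\in\cN_\cK\mid\pi'\geqslant\pi\}|$. These cones are contractible, so induction over the skeleta gives $p\circ\iota\simeq\mathrm{id}$. Hence $\pm\partial p^*$ is the required injective homomorphism.\qed

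\end{document}
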